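# The Schur polynomial expansion of a Jacobian theta function, from Riemann's vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki proved that the Taylor series of the theta function of a compact Riemann surface, at any point of the theta divisor, begins with a Schur polynomial determined by a gap sequence. His proof uses Sato's theory of the KP hierarchy. We give a short proof from Riemann–Roch, Riemann's vanishing theorem and Jacobi's formula for Schur polynomials. It compares the zeros of the theta function with those of one finite determinant. Expanding the same determinant in minors gives Nakayashiki's expansions on Abel–Jacobi images.

## 1. Statements

Let $X$ be a compact Riemann surface of genus $g\ge1$ with a canonical homology basis. Let $dv$ be the vector of normalized holomorphic differentials and $\theta$ the Riemann theta function. Let $\Delta$ be the Riemann divisor class, so that $\deg\Delta=g-1$ and $2\Delta=K$ is the canonical class. A vector in $\mathbb C^g$ also denotes the divisor class of degree zero that it represents.

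Fix $p\in X$, a local coordinate $z$ identifying a neighbourhood of $p$ with a disc $\mathbb D$ centred at $z(p)=0$, and any $e\in\mathbb C^g$.

**The partition.** Put $E=e+\Delta-(g-1)p$. An integer $b\ge0$ is a *gap* of $E$ if $h^0(E+bp)=h^0(E+(b-1)p)$. By Riemann–Roch there are $g$ gaps $b_1<\dots<b_g\le 2g-1$. Let $b_1^*<b_2^*<\cdots$ be the other non-negative integers. Define
$$\lambda_j=b_{g+1-j}-(g-j)\quad(1\le j\le g),\qquad \lambda_j=0\quad(j>g).$$
For $0\le k\le g$ put $\lambda^{(k)}=(\lambda_{k+1},\dots,\lambda_g)$, so that $\lambda^{(0)}=\lambda$.

**The coordinates.** Let $w_1<\dots<w_g\le2g-1$ be the Weierstrass gaps at $p$. Choose any basis of holomorphic differentials with
$$du_{w_i}=z^{w_i-1}(1+O(z))\,dz.$$
Let $2\omega_1$ be its matrix of $\alpha$-periods, so that $du=2\omega_1\,dv$. Set
$$\Theta(u)=\theta\big(e+(2\omega_1)^{-1}u\big),\qquad u=(u_{w_1},\dots,u_{w_g}).$$
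For $x=(x_1,\dots,x_n)\in\mathbb D^n$, write the Abel–Jacobi map as
$$\phi(x)=\sum_{i=1}^n\int_0^{x_i}du .$$

**Schur polynomials.** Define $h_i(t)$ by $\exp\big(\sum_{i\ge1}t_i\zeta^i\big)=\sum_i h_i(t)\zeta^i$, with $h_i=0$ for $i<0$. Put $s_\mu(t)=\det(h_{\mu_i-i+j}(t))$. Give $t_i$ and $u_i$ weight $i$. Then $s_\mu$ is homogeneous of weight $|\mu|$. If $s_\mu$ involves only $t_{w_1},\dots,t_{w_g}$, we write $s_\mu(u)$ for its value at $t_{w_i}=u_{w_i}$.

**The distinguished derivatives.** For $0\le k\le g$ put $r=g-k$ and $m=m_k=\#\{i: b_i^*<r\}$. Then
$$(b_1^*,\dots,b_m^*,\ b_{r-m},\dots,b_1)\quad\text{is a permutation of}\quad(r-1,\dots,1,0).\tag{1}$$
Let $c_k=\pm1$ be its sign, and put
$$A_k=(a_1,\dots,a_m),\qquad a_i=b_{r+1-i}-b_i^*>0 .$$
For $I=(i_1,\dots,i_n)$ write $\partial_I=\partial_{i_1}\cdots\partial_{i_n}$. Here $\partial_i$ is $\partial/\partial u_i$ or $\partial/\partial t_i$ according to context, and $\partial_\emptyset=1$.

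The main theorem is the following. Numbers in [N] refer to the arXiv version.

**Theorem 1** ([N, Theorem 10 and Proposition 1]). *The polynomial $s_\lambda$ involves only $t_{w_1},\dots,t_{w_g}$, and there is a constant $C\neq0$ such that*
$$\Theta(u)=C\,s_\lambda(u)+(\text{terms of weight}>|\lambda|).$$
*The entries of $A_0$ are Weierstrass gaps, and $C=c_0\,\partial_{A_0}\Theta(0)$.*

In the arXiv version of [N] this constant is printed on the other side of the equation. The placement above is the correct one, and it agrees with the normalization of the sigma function in [N, §8].

We also prove the second expansion theorem of [N] and its refinement of Riemann's singularity theorem.

**Theorem 2.** *Let $0\le k\le g$. The polynomial $s_{\lambda^{(k)}}$ involves only $t_{w_1},\dots,t_{w_g}$, and the entries of $A_k$ are Weierstrass gaps. For $x\in\mathbb D^k$ put $G_k(x)=c_k\,(\partial_{A_k}\Theta)(\phi(x))$ and $t_i(x)=\frac1i\sum_jx_j^i$. Then:*

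(a) $\Theta(\phi(x)+u)=G_k(x)\,s_{\lambda^{(k)}}(u)+(\text{terms of weight}>|\lambda^{(k)}|\text{ in }u)$.

(b) $G_k(x)=C\,s_{(\lambda_1,\dots,\lambda_k)}(t(x))+(\text{terms of higher degree in }x)$.

(c) *For $k\ge1$,* $\;G_k(x_1,\dots,x_k)=G_{k-1}(x_1,\dots,x_{k-1})\,x_k^{\lambda_k}+O(x_k^{\lambda_k+1})$.

By analytic continuation, (a) and (c) hold for arbitrary points of the universal cover of $X$, with $x_k$ kept in $\mathbb D$ in (c). Part (a) contains [N, Proposition 5]. Parts (b) and (c) are [N, Theorem 12].

**Corollary 3** ([N, Corollary 3]). *We have $\partial_{A_0}\Theta(0)\ne0$. For a sequence $I=(i_1,\dots,i_n)$ of Weierstrass gaps, $\partial_I\Theta(0)=0$ if $i_1+\dots+i_n<|\lambda|$ or if $n<m_0$.*

## 2. Previous work and what is new

The order of vanishing of $\Theta$ along the $u_1$-axis is $|\lambda|$. This was proved by Segal and Wilson [SW, Proposition 8.6 and Theorem 9.11] using an infinite-dimensional Grassmannian, and independently by Fay [F2]. Birkenhake and Vanhaecke [BV] treated this order by means of linear systems and Wronskians.

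For $(n,s)$-curves with $p=\infty$ and $E=0$, the Schur leading term was observed by Buchstaber, Enolski and Leykin [BEL]. Nakayashiki [N1] proved that case directly, from an exact determinantal formula for the sigma function. His formula requires a modified prime form and an algebraic bidifferential. Expansions on Abel–Jacobi images were obtained for special curves in [O, MP, NY].

To my knowledge, the existing proof for arbitrary $(X,p,e)$ is the tau function proof of [N]. It has four stages:

1. Build a solution of the KP hierarchy from $\theta$ and the prime form.
2. Invoke Sato's correspondence between solutions and points of the universal Grassmann manifold.
3. Identify the point and its Schubert cell through the wave function.
4. Differentiate the resulting infinite Schur series, using the results of [NY].

**What is new here is the proof**, which has the same generality and needs none of these stages. We show that, for large $N$,
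$$\Theta(\phi(z_1,\dots,z_N))=(\text{nowhere vanishing function})\cdot\frac{\det(f_j(z_i))}{\prod_{i<j}(z_i-z_j)},$$
where the $f_j$ form a basis of sections of one line bundle.

This identity is a weak, local form of Fay's determinant formula [F1, Chapter II], also called the bosonization formula. Comparing zeros in one variable is the usual way to prove such formulas. The line bundle appears in [BV], and the idea of reading a Schur polynomial off a determinant appears in [N1].

The simplification is that the nowhere vanishing factor never has to be computed. The identity can therefore be proved directly at any $e$, however singular, with no prime form and no limiting process. It also yields Theorem 2 with its exact signs. We do not use Fay's formula, Riemann's singularity theorem, or any result of [N] or [NY].

## 3. The classical facts used

Besides Riemann–Roch and elementary complex analysis, we use the following.

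**Riemann's vanishing theorem** ([F1, Chapter I], [Mu, Chapter II, §3]). Let $\xi\in\mathbb C^g$.

- **(R1)** If $q\mapsto\theta\big(\xi+\int_p^q dv\big)$ is not identically zero, its divisor of zeros on $X$, counted with multiplicity, lies in the class $\Delta-\xi+p$.
- **(R2)** $\theta(\xi)=0$ if and only if $h^0(\Delta+\xi)>0$.

Statement (R2) is needed only for Corollary 3.

**Symmetric polynomials** ([Ma, Chapter I, §§2–3]). For $y=(y_1,\dots,y_n)$ put
$$t_i(y)=\frac1i\sum_j y_j^i,\qquad V(y)=\prod_{i<j}(y_i-y_j),\qquad S_\mu(y)=s_\mu(t(y)).$$

- **(S1)** The polynomials $t_1(y),\dots,t_n(y)$ are algebraically independent.
- **(S2)** If $\mu$ has at most $n$ parts, then $S_\mu(y)=\det\big(y_i^{\mu_j+n-j}\big)/V(y)$. Otherwise $S_\mu(y)=0$.

## 4. Proof of Theorem 1

We begin with two observations on lowest terms.

**Lemma 4.**

(a) *Let $\mu$ have at most $n$ parts, and let $f_j=z^{\mu_j+n-j}(1+O(z))$, $1\le j\le n$, be holomorphic on $\mathbb D$. Then $\det(f_j(y_i))/V(y)$ is holomorphic and symmetric on $\mathbb D^n$, with lowest-degree part $S_\mu(y)$.*

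(b) *Let $n\ge2g-1$ and $y=(y_1,\dots,y_n)$. If $H(u)$ is a nonzero power series, then $H(\phi(y))\not\equiv0$. If moreover the lowest-degree part of $H(\phi(y))$ is $\gamma S_\mu(y)$, where $\gamma\neq0$ and $\mu$ is one of the $\lambda^{(k)}$, then $s_\mu$ involves only $t_{w_1},\dots,t_{w_g}$, and the lowest-weight part of $H$ is $\gamma s_\mu(u)$.*

*Proof.* (a) The determinant is antisymmetric, hence divisible by $V$. Its lowest-degree part is $\det(y_i^{\mu_j+n-j})$. Apply (S2).

(b) Let $P$ be the lowest-weight part of $H$. The $u_w$-component of $\phi(y)$ is $t_w(y)$ plus terms of degree $>w$. Hence
$$H(\phi(y))=P\big(t_{w_1}(y),\dots,t_{w_g}(y)\big)+(\text{terms of higher degree}).$$
The first term is nonzero by (S1), since $w_g\le n$. The determinant defining $s_\mu$ involves only the $t_i$ with $i\le\lambda_1+g-1=b_g\le n$. So if the first term equals $\gamma S_\mu(y)$, then (S1) gives the polynomial identity $P(t_{w_1},\dots,t_{w_g})=\gamma s_\mu(t)$. ∎

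Fix an integer $N\ge3g$. Let $L$ be the line bundle of class $\Delta-e+Np$, trivialized over $\mathbb D$.

**Lemma 5.** *The space $H^0(X,L)$ has a basis $f_1,\dots,f_N$ with $f_j=z^{\lambda_j+N-j}(1+O(z))$.*

*Proof.* We have $\deg L=N+g-1$ and $K-L=E+(g-1-N)p$. For $d\ge0$ put $b=d+g-N$. Riemann–Roch gives
$$h^0(L-dp)-h^0(L-(d+1)p)=1-\big[h^0(E+bp)-h^0(E+(b-1)p)\big].$$
So $L$ has a section vanishing to order exactly $d$ at $p$ if and only if $b<0$ or $b$ is a gap of $E$. The orders that occur are therefore
$$0,1,\dots,N-g-1,\quad N-g+b_1,\dots,N-g+b_g.$$
These are the numbers $\lambda_j+N-j$ for $1\le j\le N$. Choose one section of each order, with leading coefficient $1$. ∎

For $\mathbf z=(z_1,\dots,z_N)\in\mathbb D^N$ put
$$F(\mathbf z)=\Theta(\phi(\mathbf z)),\qquad W(\mathbf z)=\det\big(f_j(z_i)\big)_{i,j=1}^N,\qquad D=W/V .$$
Both $F$ and $D$ are holomorphic and symmetric. By Lemma 4, neither is identically zero.

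**Proposition 6.** *The function $U=F/D$ is holomorphic and nowhere zero on $\mathbb D^N$.*

*Proof.* Call $\mathbf z'=(z_2,\dots,z_N)$ *good* if neither $F(\cdot,\mathbf z')$ nor $W(\cdot,\mathbf z')$ vanishes identically. Good points are dense in $\mathbb D^{N-1}$, because $FW\not\equiv0$.

Fix a good $\mathbf z'$, and let $Q$ be the divisor formed by the points with coordinates $z_2,\dots,z_N$. The last $N-1$ rows of the matrix $(f_j(z_i))$ are linearly independent. Hence these points are distinct, and $H^0(L-Q)$ is one-dimensional. Expansion along the first row shows that $W(\cdot,\mathbf z')$ is a section of $L$. It vanishes on $Q$, so it spans $H^0(L-Q)$.

Apply (R1) with $\xi=e+(2\omega_1)^{-1}\phi(\mathbf z')$, whose class is $e+Q-(N-1)p$. It shows that $F(\cdot,\mathbf z')$, continued over $X$, has a divisor of zeros $Z$ in the class $L-Q$. Thus $Z+Q$ is the divisor of a section of $L$ vanishing on $Q$, so it is the divisor of $W(\cdot,\mathbf z')$. On $\mathbb D$ the divisor of $V(\cdot,\mathbf z')$ is $Q$. Therefore
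$$F(\cdot,\mathbf z')\text{ and }D(\cdot,\mathbf z')\text{ have the same zeros in }\mathbb D,\text{ with multiplicities.}\tag{2}$$

Suppose that the meromorphic function $U$ has a nonzero divisor on $\mathbb D^N$. Near a smooth point of its support, $U$ is a nowhere vanishing holomorphic function times $\rho^\nu$. Here $\nu\ne0$, and $\rho$ is a local equation of the support with $d\rho\ne0$. Since $U$ is symmetric, we may assume $\partial\rho/\partial z_1\ne0$.

By the implicit function theorem, $\rho(\cdot,\mathbf z')$ has a simple zero for every $\mathbf z'$ in a nonempty open set. Take a good $\mathbf z'$ in this set. At that zero, the orders of $F(\cdot,\mathbf z')$ and $D(\cdot,\mathbf z')$ differ by $\nu$. This contradicts (2). ∎

**The expansion.** Put $C=U(0)\neq0$. Proposition 6 and Lemma 4(a) give
$$\Theta(\phi(\mathbf z))=C\,S_\lambda(\mathbf z)+(\text{terms of higher degree}).$$
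By Lemma 4(b), $s_\lambda$ involves only $t_{w_1},\dots,t_{w_g}$, and
$$\Theta(u)=C\,s_\lambda(u)+(\text{terms of weight}>|\lambda|).\tag{3}$$

**The constant.** It remains to compute one coefficient of a Schur polynomial. This is a standard computation (compare [NY, Theorem 1]), which we give for every $k$.

**Lemma 7.** *We have $\partial_{A_k}s_{\lambda^{(k)}}(0)=c_k$. Consequently $a_1+\dots+a_m=|\lambda^{(k)}|$, and every $t_{a_i}$ occurs in $s_{\lambda^{(k)}}$.*

*Proof.* Put $\ell_i=b_{r+1-i}$, so that $s_{\lambda^{(k)}}=\det(h_{\ell_i-r+j})_{i,j=1}^r$. Since $\partial_ah_i=h_{i-a}$, applying $\partial_a$ to row $i$ lowers its label $\ell_i$ by $a$. At $t=0$, a determinant of this form vanishes unless its labels are a permutation of $(r-1,\dots,0)$. In that case it equals the sign of the permutation.

Expand $\partial_{A_k}s_{\lambda^{(k)}}(0)$ by the Leibniz rule. By (1), the labels $\ell_1,\dots,\ell_m$ are at least $r$. There are only $m$ derivatives, so a nonzero term lowers each of these labels exactly once and leaves the others alone. By (1) again, the lowered labels must be $b_1^*,\dots,b_m^*$ in some order.

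The $\ell_i$ decrease strictly and the $b_j^*$ increase strictly. So $\ell_i-b_j^*=a_1$ forces $i=j=1$. Among the remaining indices, $\ell_i-b_j^*=a_2$ forces $i=j=2$, and so on. Exactly one term survives, and it equals the sign $c_k$ of (1). The last assertions follow because $s_{\lambda^{(k)}}$ is homogeneous of weight $|\lambda^{(k)}|$ and contains the monomial $t_{a_1}\cdots t_{a_m}$. ∎

For $k=0$, the lemma shows that the entries of $A_0$ are Weierstrass gaps with sum $|\lambda|$. Applying $\partial_{A_0}$ to (3) at $u=0$ gives $\partial_{A_0}\Theta(0)=c_0C$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

For $x\in\mathbb D^k$ define
$$D_k(x)=\frac{\det\big(x_i^{\,k-N}f_j(x_i)\big)_{i,j=1}^k}{V(x)},\qquad \widetilde G_k(x)=U(x,0,\dots,0)\,D_k(x),$$
with $D_0=1$. We prove (a)–(c) for $\widetilde G_k$, and then show that $\widetilde G_k=G_k$.

**(b)** For $j\le k$ we have $z^{k-N}f_j(z)=z^{\lambda_j+k-j}(1+O(z))$. By Lemma 4(a), $D_k$ is holomorphic with lowest-degree part $S_{(\lambda_1,\dots,\lambda_k)}(x)$. Since $U(0)=C$, this proves (b).

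**(c)** Let $x'=(x_1,\dots,x_{k-1})$ have distinct nonzero entries. Expand the numerator of $D_k$ along its last row. The $j$-th entry has order $\lambda_j+k-j$ in $x_k$, which exceeds $\lambda_k$ unless $j=k$. The cofactor of the $k$-th entry is
$$x_1\cdots x_{k-1}\,V(x')\,D_{k-1}(x')=V(x',0)\,D_{k-1}(x').$$
Hence $D_k(x)=D_{k-1}(x')\,x_k^{\lambda_k}+O(x_k^{\lambda_k+1})$. Multiplying by $U(x,0,\dots,0)$ gives (c). It extends to all $x'$ by continuity of the Taylor coefficients in $x_k$.

**(a)** Fix $x$ with distinct nonzero entries and $D_k(x)\ne0$. Such $x$ are dense in $\mathbb D^k$. Let $y=(y_1,\dots,y_{N-k})$, and take the Laplace expansion of $W(x,y)$ along its first $k$ rows.

The vanishing orders of the $f_j$ decrease strictly with $j$. So among the minors in $y$, the one on columns $k+1,\dots,N$ has strictly the lowest order. By Lemma 4(a), its lowest-degree part is $V(y)S_{\lambda^{(k)}}(y)$. Also
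$$V(x,y)=V(x)V(y)\prod_{i,j}(x_i-y_j),$$
and the last product equals $(x_1\cdots x_k)^{N-k}\ne0$ at $y=0$. Proposition 6 therefore gives
$$\Theta(\phi(x)+\phi(y))=\widetilde G_k(x)\,S_{\lambda^{(k)}}(y)+(\text{terms of higher degree in }y).$$

Since $N-k\ge2g$, we may apply Lemma 4(b) to $H(u)=\Theta(\phi(x)+u)$. It shows that $s_{\lambda^{(k)}}$ involves only $t_{w_1},\dots,t_{w_g}$, and it proves (a) for this $x$. By continuity of the Taylor coefficients in $u$, (a) holds for all $x$.

Finally, Lemma 7 shows that the entries of $A_k$ are Weierstrass gaps with sum $|\lambda^{(k)}|$. Applying $\partial_{A_k}$ to (a) at $u=0$ gives $(\partial_{A_k}\Theta)(\phi(x))=c_k\widetilde G_k(x)$. Thus $\widetilde G_k=G_k$. ∎

## 6. Proof of Corollary 3

Theorem 1 gives everything except the vanishing for $n<m_0$. This is the easy half of Riemann's singularity theorem, and we recall the classical argument.

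By definition, $m_0=h^0(E+(g-1)p)=h^0(\Delta+e)$. If $n<m_0$, then $\Delta+e$ remains effective after any $n$ points are subtracted and any $n$ points are added. By (R2),
$$\Theta(\phi(x)-\phi(y))=0\qquad\text{for all }x,y\in\mathbb D^n.$$
Differentiate once in each $x_i$ and then set $y=x$. This gives
$$\sum_{I=(i_1,\dots,i_n)}\partial_I\Theta(0)\;du_{i_1}(x_1)\cdots du_{i_n}(x_n)=0 .$$
The products are linearly independent because the $du_{w_i}$ are. So every $\partial_I\Theta(0)$ with $I$ of length $n$ is zero. ∎

## 7. Two remarks

**The Schur series of the tau function.** Proposition 6 also gives the expansion that [N, Corollary 1] obtains from Sato's theory. The tau function used there is a formal series $\tau(t)=\sum_\mu\tau_\mu s_\mu(t)$. By its definition, $\tau(t(\mathbf z))=R(\mathbf z)F(\mathbf z)$, where $R$ is an exponential factor with $R(0)=1$.

Given $\mu$, take $N\ge 3g$ at least as large as its number of parts. By (S2), $\tau_\mu$ is the coefficient of $\prod_j z_j^{\mu_j+N-j}$ in
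$$V(\mathbf z)\,\tau(t(\mathbf z))=RUW.$$
The exponents of every monomial in $W$, and hence in $RUW$, are termwise at least some permutation of $(\lambda_j+N-j)_j$. Comparing the decreasing rearrangements shows that $\tau_\mu=0$ unless $\mu_j\ge\lambda_j$ for all $j$. The lowest-degree term gives $\tau_\lambda=C$.

**Sigma functions.** The application in [N, §8] to modular invariant sigma functions depends on the expansions only through Theorem 1 and Corollary 3. That argument is unchanged and is not repeated here.
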